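\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{subsection}

\newcommand\bA{{\mathbb A}}
\newcommand\cI{{\mathcal I}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{{\mathfrak m}}
\newcommand\aff{\operatorname{aff}}
\newcommand\Spec{\operatorname{Spec}}

\title{Idempotents and the structure of algebraic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brion's theorem that an irreducible algebraic
monoid is induced, over its Albanese variety, from a connected affine
monoid with dense unit group. It rests on one observation: a monoid $N$
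with dense unit group is affine as soon as $eNe$ is affine for some
idempotent $e$. Rittatore's affineness theorem, on which the earlier
proofs depend, becomes a corollary. We also obtain Brion's local
structure theorem by an elementary argument on orbits.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

By a theorem of Chevalley, a connected algebraic group $G$ is an
extension of an abelian variety by a connected affine group $G_{\aff}$.
Since the units of an irreducible algebraic monoid $M$ form such a group
$G$, open and dense in $M$, one expects a similar description of $M$.

This was obtained for normal monoids by Brion and Rittatore \cite{BR07},
and in general by Brion \cite[Theorem 3.2.1]{Br08}. In characteristic
zero, the Albanese morphism identifies $M$ with an induced variety
$G \times^H N$, where $N$ is a connected affine monoid whose unit group
$H$ is dense and has neutral component $G_{\aff}$. The proof in
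\cite{Br08} goes through a study of stabilizers and centralizers of
idempotents, based on Putcha's theory of linear monoids \cite{Pu88}.
A second proof, valid in all characteristics, is given in
\cite[Section 3]{Br14}; it uses the universal homomorphism from $M$ to
an algebraic group.

The difficult point is that $N$ is affine. Both proofs first show that
$H$ is affine, and then apply Rittatore's theorem that a monoid with a
dense affine unit group is affine \cite{Ri07}. That theorem is proved by
passing to the normalization, embedding it in a projective space by
Sumihiro's theorem, lifting the product to the cone given by a linearized
ample line bundle, applying Renner's theorem on quasi-affine monoids
\cite[Theorem 4.4]{Re84}, and descending again. The version in
\cite[Section 3.1]{Br14} also proceeds via normalization and line bundles.

In this note, we prove directly that a monoid $N$ with dense unit group
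is affine if $eNe$ is affine for some idempotent $e$
(Proposition \ref{prop:aff}). Loosely put, the Taylor coefficients of
$axb$ at $(a,b) = (e,e)$ are regular functions of $x$, and they determine
$x$ because every neighbourhood of $(e,e)$ contains a pair of units.
Brion's theorem follows quickly (Theorem \ref{thm:glob}). One chooses $e$
such that $\Gamma = eMe$ is a group, and sets
$$
N = \{ x \in M ~\vert~ exe \in \Gamma_{\aff} \};
$$
then $eNe = \Gamma_{\aff}$ is affine by construction. Normalization, line
bundles, the theory of linear monoids, and the above theorems of Sumihiro,
Renner and Rittatore are not needed. The only result on monoids that we
quote is that the units form an open algebraic group, which the statement
of the theorem presupposes.

Several ingredients have antecedents. The use of Krull's intersection
theorem is modelled on the classical proof that the isotropy groups of a
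faithful action are affine, see \cite{Ma63}. Infinitesimal neighbourhoods
play a comparable part in the theory of Bia{\l}ynicki-Birula
decompositions, see \cite{JS19}. The last step in the proof of
Proposition \ref{prop:aff} establishes the case of Renner's theorem that
we need. That $M$ and $eMe$ have the same Albanese variety is known from
\cite{Br14}, and the lemmas of Subsection \ref{subsec:orb} are standard;
we include their proofs.

Section \ref{sec:dense} contains these lemmas and the affineness
criterion, and Section \ref{sec:glob} the structure theorem with two
applications. In Section \ref{sec:loc}, which is not used before, we
give a short proof of the other principal result of \cite{Br08}, the
local structure of $M$ at an arbitrary idempotent.

\bigskip

\noindent
{\bf Notation and conventions.}
As in \cite{Br08}, the ground field $k$ is algebraically closed of
characteristic zero. Varieties are reduced, separated and of finite type
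over $k$, and may be reducible; points are closed points. We write
$\cO(X)$ for the algebra of regular functions on a $k$-scheme $X$ of
finite type, and recall that $\cO(X \times Y) = \cO(X) \otimes \cO(Y)$.
Orbits of algebraic groups are open in their closures, and every
non-empty closed stable subset contains a closed orbit. We shall use the
following classical results.

\smallskip

\noindent
(A) The unit group $G(S)$ of an algebraic monoid $S$ is an algebraic
group, open in $S$ (\cite[Theorem 1]{Ri98}, \cite[Theorem 1]{Br14}).
It is isomorphic to the closed subvariety $\{ xy = yx = 1 \}$ of
$S \times S$, and so is affine if $S$ is affine.

\smallskip

\noindent
(B) A connected algebraic group $G$ has a closed connected affine normal
subgroup $G_{\aff}$ such that $G/G_{\aff}$ is an abelian variety. Every
morphism from $G$ to an abelian variety which sends $1$ to $0$ is a
homomorphism, trivial on all connected affine subgroups
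(\cite[Theorem 1.1, Lemmas 2.2 and 2.3]{Co02}). In particular, these
subgroups lie in $G_{\aff}$.

\smallskip

\noindent
(C) A noetherian scheme is affine if its reduced subscheme is affine
(\cite[I, 5.1.10]{EGA}).

\smallskip

\noindent
(D) If a variety $X$ admits an injective morphism to an affine space,
then $X$ is quasi-affine, that is, $X \to \Spec \cO(X)$ is an open
immersion. This is a form of Zariski's Main Theorem
(\cite[IV, 8.11.2 and II, 5.1.2]{EGA}).

\section{Monoids with dense unit group}
\label{sec:dense}

\subsection{Orbits and idempotents}
\label{subsec:orb}

We first recall how induced varieties are recognized.

\begin{lemma}\label{lem:ind}
Let $G$ be an algebraic group acting on a variety $X$, let $H \subset G$
be a closed subgroup, and let $p : X \to G/H$ be an equivariant morphism.
Then the scheme-theoretic fibre $Y$ of $p$ at the base point is reduced,
and the action map $G \times Y \to X$ is a principal $H$-bundle; thus,
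$X \cong G \times^H Y$. If $U \subset X$ is dense and $G$-stable, then
$U \cap Y$ is dense in $Y$.
\end{lemma}

\begin{proof}
The map $(g,y) \mapsto (g,gy)$ identifies $G \times Y$ with the fibre
product $G \times_{G/H} X$. So $G \times Y \to X$ is a pull-back of the
principal $H$-bundle $G \to G/H$; in particular, it is smooth and open.
By smoothness, $G \times Y$ is reduced, and so is $Y$. By openness, the
preimage $G \times (U \cap Y)$ of $U$ is dense in $G \times Y$.
\end{proof}

The next lemma is familiar for linear monoids, see
\cite[Chapter 6]{Pu88}. The computation which produces the idempotent is
the usual one from the theory of Green's relations.

\begin{lemma}\label{lem:orb}
Let $M$ be an algebraic monoid with dense unit group $G$.

\smallskip

\noindent
{\rm (i)} If $Mx = My$, then $Gx = Gy$. If $xM = yM$, then $xG = yG$.

\smallskip

\noindent
{\rm (ii)} There is an idempotent $e \in M$ such that $eMe$ is a group.
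\end{lemma}

\begin{proof}
(i) The orbits $Gx$ and $Gy$ are open and dense in the closure of
$Mx = My$, so they meet. The other assertion is symmetric.

(ii) Choose $x$ such that $GxG$ is closed. The left $G$-orbits in $GxG$
are right translates of each other, and one of them is closed. Hence $Gx$
is closed, and $Mx = Gx$ by density. Similarly, $xM = xG$. So there are
$g,h \in G$ such that $g x^2 = x = x^2 h$. Put $e := g x^2 h$. Then
$e = gx = xh$, whence $e^2 = gx \cdot xh = e$; also, $Me = Ge$.

For any $y \in eMe \subset Ge$, there is $u \in G$ with $uy = e$, and
then $(eue)y = e$. Thus, every element of the monoid $eMe$ has a left
inverse, so that $eMe$ is a group.
\end{proof}

\subsection{An affineness criterion}
\label{subsec:aff}

For any idempotent $e$ of an algebraic monoid $N$, the map
$x \mapsto exe$ is a retraction of $N$ onto the closed subvariety $eNe$.
When the units are dense, two properties pass from this retract to $N$.

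\begin{proposition}\label{prop:aff}
Let $N$ be an algebraic monoid with dense unit group $H$, and let
$e \in N$ be an idempotent.

\smallskip

\noindent
{\rm (i)} If $eNe$ is connected, then so is $N$.

\smallskip

\noindent
{\rm (ii)} If $eNe$ is affine, then so is $N$.
\end{proposition}

\begin{proof}
(i) The connected components of $N$ form a monoid. It is a homomorphic
image of $H$ by density, and hence a group, in which the class of the
idempotent $e$ must be trivial. So every $x \in N$ lies in the same
component as $exe$.

(ii) Put $Z := eNe$, $R := \cO(N)$, $T := N \times N$ and
$t := (e,e) \in T$. Consider the morphism
$$
\mu : T \times N \longrightarrow N, \quad ((a,b),x) \longmapsto axb.
$$

We first show that $R$ separates the points of $N$. Let
$\fm \subset \cO_T$ and $\cI \subset \cO_N$ be the ideal sheaves of $t$
and $Z$, and let $T_n \subset T$ and $Z_n \subset N$ be the closed
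subschemes defined by $\fm^n$ and $\cI^n$. Since $\mu$ maps
$\{ t \} \times N$ to $Z$, it pulls back $\cI$ into
$\fm \, \cO_{T \times N}$, and hence restricts to a morphism
$T_n \times N \to Z_n$ for each $n$. By (C), the scheme $Z_n$ is affine,
so this morphism is given by an algebra homomorphism
\begin{equation}\label{eqn:jet}
\cO(Z_n) \longrightarrow \cO(T_n) \otimes R.
\end{equation}

Let $x,y \in N$ satisfy $f(x) = f(y)$ for all $f \in R$. Evaluating
(\ref{eqn:jet}) at $x$ and at $y$, we see that the two morphisms
$\mu(\cdot,x), \, \mu(\cdot,y) : T \to N$ agree on every $T_n$. Their
equalizer is a closed subscheme of $T$, whose ideal at $t$ therefore lies
in $\bigcap_n \fm_t^n$. This intersection is zero by Krull's theorem, so
the two morphisms agree on a neighbourhood of $t$. That neighbourhood
meets the dense subset $H \times H$. Hence $axb = ayb$ for some units
$a,b$, and $x = y$.

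The diagonal of $N \times N$ is thus the intersection of the closed
subsets $\{ (x,y) ~\vert~ f(x) = f(y) \}$, where $f \in R$. Finitely many
of them suffice, and this yields an injective morphism $N \to \bA^r$.
By (D), we may view $N$ as an open subscheme of $\Spec R$. Let
$I \subset R$ be the radical ideal of the complement. It is stable under
all automorphisms of the variety $N$, and it remains to show that
$1 \in I$.

The restriction map $R \to \cO(Z)$ is surjective, as $Z$ is a retract of
$N$. So the image of $I$ is an ideal of $\cO(Z)$, with no zero on the
affine variety $Z$. By the Nullstellensatz, some $f \in I$ satisfies
$f \vert_Z = 1$. Now $\mu^* f$ lies in $\cO(T) \otimes V$ for a
finite-dimensional subspace $V \subset R$; in other words,
$$
\Phi : T \longrightarrow V, \quad
(a,b) \longmapsto \bigl( x \mapsto f(axb) \bigr)
$$
is a morphism. It sends $H \times H$ into the linear subspace $I \cap V$,
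since $x \mapsto axb$ is an automorphism of $N$ when $a,b$ are units. By
density, $\Phi(T) \subset I \cap V$. But $\Phi(e,e) = 1$.
\end{proof}

\section{The structure of irreducible monoids}
\label{sec:glob}

\subsection{Global structure}

From now on, $M$ denotes an irreducible algebraic monoid and $G$ its unit
group; by (A), $G$ is connected and dense. Let $M_{\aff}$ be the closure
of $G_{\aff}$ in $M$. We can now prove \cite[Theorem 3.2.1]{Br08}.

\begin{theorem}\label{thm:glob}
There is a unique closed submonoid $N \subset M$ such that:

\smallskip

\noindent
{\rm (i)} $1 \in N$, and the variety $N$ is affine and connected.

\smallskip

\noindent
{\rm (ii)} The group $H := G(N)$ is dense in $N$, and $G_{\aff}$ is a
subgroup of finite index of $H$.

\smallskip

\noindent
{\rm (iii)} The product of $M$ induces an isomorphism of varieties
$G \times^H N \to M$.

\smallskip

Under this isomorphism, the projection $G \times^H N \to G/H$ becomes the
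Albanese morphism of $M$. The irreducible component of $N$ through $1$ is
$M_{\aff}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:orb}, we may choose an idempotent $e$ such that
$\Gamma := eMe$ is a group. Being an image of $M$, it is irreducible, and
hence a connected algebraic group by (A). Let
$q : \Gamma \to A := \Gamma/\Gamma_{\aff}$ be the quotient map, and
define a surjective morphism
$$
\alpha : M \longrightarrow A, \quad x \longmapsto q(exe).
$$

Consider any morphism $\beta$ from $M$ to an abelian variety, translated
so that $\beta(1) = 0$. By (B), $\beta$ is a homomorphism on $G$, and
hence on $M$ by density. Therefore $\beta(e) = 0$ and
$\beta(x) = \beta(exe)$ for all $x$. By (B) again, $\beta \vert_{\Gamma}$
factors through $q$. So $\beta$ factors through $\alpha$, uniquely as
$\alpha$ is surjective. This shows that $\alpha$ is the Albanese morphism
of $M$ and, taking $\beta = \alpha$, that it is a homomorphism.

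Put
$$
N := \alpha^{-1}(0) = \{ x \in M ~\vert~ exe \in \Gamma_{\aff} \}.
$$
This is a closed submonoid containing $1$ and $e$, whose unit group $H$
is the kernel of $\alpha \vert_G$. The subgroup $\alpha(G)$ is closed and
dense in $A$, so that $A \cong G/H$. Applying Lemma \ref{lem:ind} to
$\alpha$ and $U = G$, we obtain (iii), the identification of $\alpha$
with the projection, and the density of $H$ in $N$.

Since $eNe = \Gamma_{\aff}$, Proposition \ref{prop:aff} shows that $N$ is
affine and connected. Hence $H$ is affine by (A), and its neutral
component $H^0$ lies in $G_{\aff}$. As $\alpha$ is trivial on $G_{\aff}$
by (B), we get $H^0 = G_{\aff}$. This proves (i) and (ii). Since $H$ is
open and dense in $N$, the irreducible components of $N$ are the closures
of the cosets of $H^0$, and only $M_{\aff}$ contains $1$.

Finally, let $N'$ also satisfy (i)--(iii), with unit group $H'$. Then
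$G/H'$ is a quotient of $G/G_{\aff}$, and so is an abelian variety. Thus,
the projection $M \to G/H'$, whose fibre through $1$ is $N'$, factors
through $\alpha$. This gives $N \subset N'$. On the other hand,
$\alpha(H')$ is finite by (ii), and hence so is $\alpha(N')$ by density.
As $N'$ is connected and contains $1$, it follows that $N' \subset N$.
\end{proof}

\subsection{Two applications}

We recover the quasi-projectivity of $M$, due to Brion \cite{Br08}, and
Rittatore's theorem \cite{Ri07} for irreducible monoids.

\begin{corollary}\label{cor:app}
{\rm (i)} The Albanese morphism of $M$ is affine, and $M$ is
quasi-projective.

\smallskip

\noindent
{\rm (ii)} If $G$ is affine, then so is $M$.
\end{corollary}

\begin{proof}
(i) The pull-back of $\alpha$ under the faithfully flat morphism
$G \to G/H$ is the projection $G \times N \to G$, which is affine. So
$\alpha$ is affine, and its target is projective.

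(ii) If $G = G_{\aff}$, then $H = G$, and hence $N = M$.
\end{proof}

\section{The local structure at an idempotent}
\label{sec:loc}

\subsection{Stabilizers and centralizers}

Now let $e$ be an arbitrary idempotent of $M$. With the notation of
\cite{Br08}, put
$$
M_e^{\ell} := \{ x \in M ~\vert~ xe = e \}, \quad
M_e^r := \{ x \in M ~\vert~ ex = e \}, \quad
M_e := M_e^{\ell} \cap M_e^r.
$$
The unit groups $G_e^{\ell}$, $G_e^r$, $G_e$ of these closed submonoids
are their intersections with $G$. Also, put
$$
C_G^{\ell}(e) := \{ g \in G ~\vert~ ge = ege \}, \quad
C_G^r(e) := \{ g \in G ~\vert~ eg = ege \}.
$$
Then $C_G^r(e)$ is the stabilizer of the closed subvariety $Me$ under
right multiplication, and hence is a closed subgroup of $G$. The map
$g \mapsto eg$ is a homomorphism $C_G^r(e) \to G(eMe)$ with kernel
$G_e^r$. The same holds with left and right exchanged.

The following lemma takes the place of the results of
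\cite[Chapter 6]{Pu88} on which the local theory of \cite{Br08} is built.

\begin{lemma}\label{lem:loc}
{\rm (i)} $G_e^r$ is dense in $M_e^r$, and $M_e^r e = G_e^r e$.
Symmetrically, $G_e^{\ell}$ is dense in $M_e^{\ell}$, and
$e M_e^{\ell} = e G_e^{\ell}$.

\smallskip

\noindent
{\rm (ii)} For any $x \in M$, we have
$$
xe \in C_G^r(e) e \iff exe \in G(eMe) \iff ex \in e C_G^{\ell}(e).
$$
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove the first half of each statement.

(i) The orbit $eG$ is dense in $eM$, and hence open. So
$X := \{ x \in M ~\vert~ ex \in eG \}$ is open in $M$ and contains $G$.
The morphism $X \to eG$, $x \mapsto ex$ is equivariant for right
multiplication by $G$, with fibre $M_e^r$ at $e$. By Lemma \ref{lem:ind},
$G_e^r$ is dense in $M_e^r$. For $y \in M_e^r$ we have $e \cdot ye = e$,
so that $ye$ and $e$ generate the same left ideal of $M_e^r$. Applying
Lemma \ref{lem:orb} (i) to this monoid gives $ye \in G_e^r e$.

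(ii) If $xe = ge$ with $g \in C_G^r(e)$, then $exe = eg \in G(eMe)$.
Conversely, let $u := exe$ have an inverse $v$ in $eMe$. Then $uM = eM$,
so $u = eg$ for some $g \in G$, by Lemma \ref{lem:orb} (i). Since
$u = ue$, we have $g \in C_G^r(e)$, and hence $eg^{-1} = v = ve$. Thus,
$e g^{-1} x e = vu = e$, so that $g^{-1} x e \in M_e^r e = G_e^r e$.
This gives $xe \in C_G^r(e) e$.
\end{proof}

\subsection{Local structure}

We conclude with \cite[Theorem 2.2.1]{Br08}, together with its extension
to non-affine monoids in \cite[Section 3.1]{Br08}.

\begin{theorem}\label{thm:loc}
Let $M_0$ be the set of those $x \in M$ such that $xe \in C_G^r(e) e$ and
$ex \in e C_G^{\ell}(e)$.

\smallskip

\noindent
{\rm (i)} $M_0$ is an open neighbourhood of $M_e$ in $M$, stable under
left multiplication by $C_G^r(e)$ and right multiplication by
$C_G^{\ell}(e)$. It is affine if $M$ is affine.

\smallskip

\noindent
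{\rm (ii)} The product of $M$ induces a
$C_G^r(e) \times G_e^{\ell}$-equivariant isomorphism
$$
C_G^r(e) \times^{G_e} M_e \times^{G_e} G_e^{\ell} \longrightarrow M_0.
$$

\noindent
{\rm (iii)} $MeM \cap M_e = \{ e \}$ as schemes.
\end{theorem}

\begin{proof}
(i) By Lemma \ref{lem:loc} (ii), $M_0$ is the preimage of $G(eMe)$ under
$x \mapsto exe$. So it contains $M_e^{\ell}$; by (A), it is open, and is
affine if $M$ is. Its stability follows from the identity
$e(gxh)e = (ege)(exe)(ehe)$, where $g \in C_G^r(e)$ and
$h \in C_G^{\ell}(e)$.

(ii) The definition of $M_0$ and Lemma \ref{lem:loc} (i) yield morphisms
$$
M_0 \longrightarrow C_G^r(e) e, \quad x \longmapsto xe,
\qquad
M_e^{\ell} \longrightarrow e G_e^{\ell}, \quad x \longmapsto ex.
$$
The first is equivariant for $C_G^r(e)$ acting on the left, and the
second for $G_e^{\ell}$ acting on the right. In both targets, the
isotropy group of $e$ is $G_e$; the fibres at $e$ are $M_e^{\ell}$ and
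$M_e$. So Lemma \ref{lem:ind} gives isomorphisms
$M_0 \cong C_G^r(e) \times^{G_e} M_e^{\ell}$ and
$M_e^{\ell} \cong M_e \times^{G_e} G_e^{\ell}$. Both are induced by the
product, and together they yield (ii).

(iii) Let $x = aeb$ lie in $M_e$. Since $e = ex$, we have
$Me \subset Mx \subset Meb$. The closure of $Meb$ is irreducible of
dimension at most $\dim Me$, and hence equals $Me$. Thus, $x \in Me$, and
$x = xe = e$.

It follows that the preimage of $MeM \cap M_0$ under the product map
$$
C_G^r(e) \times M_e \times G_e^{\ell} \longrightarrow M_0
$$
is the set $C_G^r(e) \times \{ e \} \times G_e^{\ell}$. This map is
smooth and surjective, by the proof of (ii). So $MeM \cap M_0$ is a
closed subvariety of $M_0$, and its scheme-theoretic preimage is reduced.
Restricting to $\{ 1 \} \times M_e \times \{ 1 \}$ gives the assertion.
\end{proof}

\begin{remark}
The second application of Lemma \ref{lem:ind} in the proof of (ii) also
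shows that $G_e$ is dense in $M_e$. Since $e M_e e = \{ e \}$, the slice
$M_e$ is affine and connected by Proposition \ref{prop:aff}. When $eMe$
is a group, we have $M_0 = M$, so that Theorem \ref{thm:loc} describes
the whole monoid.
\end{remark}

\end{document}
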